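\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{restateNP}{Corollary~\ref{cor:NP}}
\newtheorem*{restateCanonical}{Corollary~\ref{cor:canonical}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Mod}{Mod^+}

\title{Reducibility of mapping classes is in \NP{}, by pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bell proved that, on a fixed marked surface, a reducible mapping class preserves a multicurve of size at most exponential in its word length, and hence that reducibility is in \NP{}. We give a simpler proof, in which the pigeonhole principle replaces linear programming.

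In the coordinates given by an ideal triangulation, a mapping class acts by a homogeneous Lipschitz map that preserves the integer lattice. A Dirichlet approximation to a fixed vector is therefore moved by less than one, and so is not moved at all.

Applying the same observation repeatedly, we also recover the bound of Koberda and Mangahas on the canonical curve system.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 57K20

\section{Introduction}

Throughout, $S$ is a closed oriented surface with finitely many marked points. It need not be connected, but each component must have a marked point, and each spherical component must have at least three.

A \emph{multicurve} is the isotopy class of a non-empty, finite, disjoint union of essential simple closed curves in the complement of the marked points. Here \emph{essential} means not bounding a disc with at most one marked point. Parallel components are allowed.

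Choose a finite generating set $X$ for the mapping class group $\Mod(S)$, and write $X^*$ for the set of words in $X$. The word $h = h_1 \cdots h_r$ has length $\ell(h) = r$ and stands for $h_r \circ \cdots \circ h_1$.

\begin{definition}
A multicurve $\gamma$ is \emph{$h$--invariant} if $h(\gamma) = \gamma$. We call $h$ \emph{reducible} if such a multicurve exists.
\end{definition}

\begin{problem}[Reducibility]
On input $h \in X^*$, determine whether an $h$--invariant multicurve exists.
\end{problem}

Section~\ref{sec:triangulations} recalls the coordinates that a triangulation $\calT$ puts on multicurves, and the formula for changing them. In Section~\ref{sec:reducibility} we show that any invariant multicurve can be rounded to one whose coordinates have $O(\ell(h))$ bits (Theorem~\ref{thm:invariant}). This gives the main theorem of Bell~\cite{Bell}:

\begin{restateNP}
The reducibility problem belongs to \NP{}.
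\end{restateNP}

Section~\ref{sec:disjoint}, which is not needed for that result, shows that the rounding can be done in the complement of a given multicurve. From this we recover a theorem of Koberda and Mangahas~\cite{KM}, which is also proved in~\cite{Bell}:

\begin{restateCanonical}
For $h \in X^*$, the coordinates of the canonical curve system $\sigma(h)$ have $O(\ell(h))$ bits.
\end{restateCanonical}

The coordinates, the encoding of mapping classes and the choice of certificate are those of~\cite{Bell}. What differs is the reason that a small certificate exists. Bell divides coordinate space into cells on which $h$ is linear, bounds the matrices describing the cells and the action, passes to an extremal ray of a cone of fixed vectors, and estimates it using Cramer's rule and Hadamard's inequality. All of these steps are replaced here by Lemma~\ref{lem:rounding}, which needs only a Lipschitz constant.

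The other approaches use more surface theory. Koberda and Mangahas combine the Nielsen--Thurston decomposition with estimates on intersection numbers, and their bound does not concern reducible classes of finite order. Bell and Webb~\cite{BW} and Baroni~\cite{Baroni} go further algorithmically, finding the Nielsen--Thurston type in polynomial time, but rely on the geometry of the curve graph. We use only normal position for curves and the fact that triangulations are connected by flips.

The pigeonhole argument in Lemma~\ref{lem:rounding} is Dirichlet's proof of simultaneous approximation. The idea of using it to shrink a vector while preserving integral linear conditions is that of Frank and Tardos~\cite{FT}. Diophantine approximation has also been combined with Lipschitz estimates in birational geometry; see~\cite{Corti}. We are not aware of an earlier application to invariant multicurves.

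\subsection{Notation}

We write $v[i]$ for the $i$th entry of a vector $v$, and $\norm{v} = \max_i |v[i]|$. Geometric intersection number is denoted by $\iota$.

\begin{definition}
Let $L$ be a positive integer. A map $F \colon \RR^n \to \RR^m$ is \emph{$L$--tame} if $F(\ZZ^n) \subseteq \ZZ^m$ and, for all $u, v \in \RR^n$ and $t \geq 0$,
\[ F(tv) = tF(v) \quad \text{and} \quad \norm{F(u) - F(v)} \leq L \norm{u - v}. \]
\end{definition}

An integral linear form is $L$--tame if the absolute values of its coefficients sum to at most $L$. A maximum, minimum or tuple of finitely many $L$--tame functions is $L$--tame. The constants add under sums and differences, and multiply under composition.

\subsection{Model of computation}

Integers are written in binary, so two $k$--bit integers can be added, subtracted or compared in time $O(k)$. Here $O(k)$ means at most $C(k+1)$, where $C$ depends only on $S$, $X$ and the triangulation fixed below.

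\section{Triangulations}
\label{sec:triangulations}

By a \emph{triangulation} we mean an ideal triangulation of $S$, up to isotopy, whose vertices are the marked points and whose edges are numbered. Two sides of a face may be the same edge. All triangulations have the same number $\zeta$ of edges. Fix one, $\calT$, and define the \emph{edge vector} $\calT(\gamma) \in \ZZ^\zeta$ of a multicurve by $\calT(\gamma)[e] = \iota(\gamma, e)$.

A system of disjoint simple closed curves is \emph{normal} if it meets each face in arcs that join distinct sides. Each such arc turns around one corner of the face. We use two standard consequences of the bigon criterion \cite[Section~1.2]{FM}:
\begin{itemize}
\item Every multicurve $\gamma$ has a normal representative, and any such representative meets each edge $e$ in exactly $\iota(\gamma, e)$ points.
\item A component of a normal system is inessential if and only if it is the link of a vertex.
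\end{itemize}

If the corner $\kappa$ lies between sides $a$ and $b$ and opposite side $e$, put $\kappa(v) = v[a] + v[b] - v[e]$. Define a $3$--tame map $\mu$ on $\RR^\zeta$, with one coordinate for each vertex $z$, by
\[ \mu(v)[z] = \min \{ \kappa(v) : \kappa \text{ is a corner at } z \}. \]

\begin{lemma}
\label{lem:coordinates}
The map $\gamma \mapsto \calT(\gamma)$ is a bijection from multicurves to the non-zero $v \in \ZZ^\zeta$ such that $\mu(v) = 0$ and every $\kappa(v)$ is even.
\end{lemma}

\begin{proof}
A normal system that meets each edge $e$ in $v[e]$ points has $\kappa(v)/2$ arcs around each corner $\kappa$. Conversely, if all of these numbers are non-negative integers, then the arcs can be drawn and joined up in exactly one way. The system contains the link of $z$ if and only if every corner at $z$ has an arc, since the innermost arcs then form that link. So all of its components are essential exactly when $\mu(v) = 0$.
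\end{proof}

\subsection{Flips}

An edge $e$ lying in two distinct faces is a diagonal of a square. A \emph{flip} replaces it with the other diagonal $e'$. Let $a, b, c, d$ be the sides of the square, in cyclic order. The following formula is classical \cite[Page~30]{Mosher}.

\begin{lemma}
\label{lem:flip}
Every multicurve $\gamma$ satisfies
\[ \iota(\gamma, e') = \max\bigl(\iota(\gamma, a) + \iota(\gamma, c),\ \iota(\gamma, b) + \iota(\gamma, d)\bigr) - \iota(\gamma, e). \]
\end{lemma}

\begin{proof}
A normal representative meets the square in arcs joining distinct sides. Drawn as straight chords, these are normal for both diagonals. Suppose that $s$ chords join adjacent sides and $t$ join opposite sides. Being disjoint, the latter all join the same pair of sides. So the two sums in the maximum are $s$ and $s + 2t$, in some order. Chords of the first kind cross one diagonal and those of the second kind cross both. Hence $\iota(\gamma, e) + \iota(\gamma, e') = s + 2t$.
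\end{proof}

\subsection{Encoding mapping classes}

Call a self-map of $\RR^\zeta$ \emph{elementary} if it either permutes the coordinates, or replaces one coordinate $v[e]$ with
\[ \max(v[a] + v[c],\ v[b] + v[d]) - v[e] \]
for some indices $a, b, c, d$. Elementary maps are $3$--tame.

\begin{definition}
An \emph{encoding of length $k$} of $h \in \Mod(S)$ is a composition $f$ of $k$ elementary maps such that $f(\calT(\gamma)) = \calT(h(\gamma))$ for every multicurve $\gamma$.
\end{definition}

\begin{proposition}
\label{prop:encoding}
If $\calT$ and $h(\calT)$ are joined by $k$ flips and renumberings, then $h$ has an encoding of length $k$. Every word $h \in X^*$ has an encoding of length $O(\ell(h))$, which can be written down in linear time.
\end{proposition}

\begin{proof}
The edge vector of $h(\gamma)$ with respect to $h(\calT)$ is $\calT(\gamma)$. By Lemma~\ref{lem:flip}, following the moves from $h(\calT)$ to $\calT$ converts this into $\calT(h(\gamma))$, using one elementary map per move.

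Any two triangulations are joined by finitely many flips and renumberings \cite[Page~190]{Hatcher}. So we may fix an encoding for each of the finitely many generators, and encode a word by composing those of its letters.
\end{proof}

\section{Rounding and certifying reducibility}
\label{sec:reducibility}

We will view invariant multicurves as zeros of a tame map. The next lemma is the only estimate required.

\begin{lemma}
\label{lem:rounding}
If an $L$--tame map $F \colon \RR^n \to \RR^m$ vanishes at some $v \neq 0$, then it vanishes at some $w \in \ZZ^n$ with $0 < \norm{w} \leq L^n$.
\end{lemma}

\begin{proof}
Rescale so that $\norm{v} = 1$, and divide $[0,1)^n$ into $L^n$ half-open cubes of side $1/L$. Two of the vectors $0, v, 2v, \ldots, L^n v$ have fractional parts in the same cube. Subtracting them gives an integer $1 \leq q \leq L^n$ and a vector $w \in \ZZ^n$ with $\norm{w - qv} < 1/L$. As $F(qv) = 0$,
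\[ \norm{F(w)} = \norm{F(w) - F(qv)} \leq L \norm{w - qv} < 1. \]
But $F(w)$ is integral, so it is zero. Lastly, the integer $\norm{w}$ differs from $\norm{qv} = q$ by less than one, so it equals $q$.
\end{proof}

\begin{theorem}
\label{thm:invariant}
If $h \in \Mod(S)$ is reducible and has an encoding $f$ of length $k$, then some $h$--invariant multicurve $\gamma$ satisfies
\[ \norm{\calT(\gamma)} \leq 2 \cdot 3^{(k+1)\zeta}. \]
\end{theorem}

\begin{proof}
Since $f$ is $3^k$--tame and $\mu$ is $3$--tame, the map
\begin{equation}
\label{eq:F}
F(v) = \bigl( f(v) - v,\ \mu(v) \bigr)
\end{equation}
is $3^{k+1}$--tame. It vanishes on the edge vector of any $h$--invariant multicurve. By Lemma~\ref{lem:rounding}, it vanishes at some $w \in \ZZ^\zeta$ with $0 < \norm{w} \leq 3^{(k+1)\zeta}$, and hence also at $2w$. As $\mu(2w) = 0$ and every $\kappa(2w)$ is even, Lemma~\ref{lem:coordinates} gives a multicurve $\gamma$ with $\calT(\gamma) = 2w$. Then $\calT(h(\gamma)) = f(2w) = \calT(\gamma)$, so $h(\gamma) = \gamma$.
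\end{proof}

\begin{corollary}
\label{cor:NP}
The reducibility problem belongs to \NP{}.
\end{corollary}

\begin{proof}
Given $h \in X^*$, form the encoding $f$ of Proposition~\ref{prop:encoding}. Accept $v \in \ZZ^\zeta$ as a certificate if $v \neq 0$, every $\kappa(v)$ is even, $\mu(v) = 0$ and $f(v) = v$. By Lemma~\ref{lem:coordinates}, the accepted vectors are precisely the edge vectors of $h$--invariant multicurves. By Theorem~\ref{thm:invariant}, if there are any then there is one with $O(\ell(h))$ bits.

Each elementary map takes a bounded number of additions, subtractions and comparisons, and at most triples the norm. So every integer that arises has $O(\ell(h))$ bits, and the check takes time $O(\ell(h)^2)$.
\end{proof}

Trying every vector within the bound of Theorem~\ref{thm:invariant} therefore decides reducibility in time $2^{O(\ell(h))}$.

\section{Disjoint multicurves}
\label{sec:disjoint}

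Say that a multicurve $\gamma$ \emph{avoids} an essential simple closed curve $\alpha$ if $\iota(\gamma, \alpha) = 0$ and no component of $\gamma$ is isotopic to $\alpha$. This too is expressed by the vanishing of a tame map. To see so, we follow positions along edges, much as in~\cite{AHT}.

\begin{lemma}
\label{lem:avoid}
Let $n$ be the sum of the entries of $\calT(\alpha)$. There is a $10n$--tame map $G_\alpha \colon \RR^\zeta \to \RR^2$ such that a multicurve $\gamma$ avoids $\alpha$ if and only if $G_\alpha(\calT(\gamma)) = 0$.
\end{lemma}

\begin{proof}
Make $\alpha$ normal and orient it. Its \emph{route} is the sequence $e_0, \ldots, e_n = e_0$ of edges that it crosses, together with the corners $\kappa_j$ that it turns around between $e_{j-1}$ and $e_j$.

Take a normal representative of $\gamma$ and let $v = \calT(\gamma)$. It divides $e_j$ into \emph{gaps}, which we number $0, \ldots, v[e_j]$ from left to right, as seen from $\alpha$ at that crossing. An arc starting in gap $y$ of $e_{j-1}$ can turn around $\kappa_j$ without meeting $\gamma$ in exactly the following cases:
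\begin{itemize}
\item $\kappa_j$ is on the left and $0 \leq y \leq \kappa_j(v)/2$. The arc ends in gap $y$ of $e_j$.
\item $\kappa_j$ is on the right and $v[e_{j-1}] - \kappa_j(v)/2 \leq y \leq v[e_{j-1}]$. The arc ends in gap $y + v[e_j] - v[e_{j-1}]$ of $e_j$.
\end{itemize}
Let $s_j(v)$ be the sum of $v[e_i] - v[e_{i-1}]$ over those $1 \leq i \leq j$ with $\kappa_i$ on the right. A path that starts in gap $y$ of $e_0$, and follows the route for $j$ steps without meeting $\gamma$, ends in gap $y + s_j(v)$. Substituting $y + s_{j-1}(v)$ for $y$ above, the condition for taking step $j$ becomes
\[ l_j(v) \leq y \leq r_j(v). \]
Here $2l_j$ and $2r_j$ are integral linear forms that depend only on $\alpha$. The absolute values of the coefficients of each sum to at most $2 + 3 + 4(n-1) \leq 5n$. Put $l = \max_j l_j$ and $r = \min_j r_j$, and define the $10n$--tame map
\[ G_\alpha = (s_n,\ 2r - 2l). \]
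Note that $l(v)$ and $r(v)$ are integers when $v$ is an edge vector.

If $s_n(v) = 0$ and $l(v) \leq r(v)$, then the path from gap $l(v)$ completes the route and returns to its starting gap. This gives a loop homotopic to $\alpha$ that misses $\gamma$, so $\iota(\gamma, \alpha) = 0$. Conversely, if $\iota(\gamma, \alpha) = 0$, then making the disjoint union of $\gamma$ and $\alpha$ normal shows that $s_n(v) = 0$ and $l(v) \leq r(v)$.

Assume that these conditions hold. If $l(v) < r(v)$, then the strand of $\gamma$ between gaps $l(v)$ and $l(v) + 1$ follows the whole route and closes up. As $\alpha$ is not a proper power, this strand is a component isotopic to $\alpha$. Conversely, a component isotopic to $\alpha$ has the same route, and the gaps on both of its sides lie in $[l(v), r(v)]$, so $l(v) < r(v)$. Thus $\gamma$ avoids $\alpha$ exactly when $s_n(v) = 0$ and $l(v) = r(v)$.
\end{proof}

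\subsection{Maximal multicurves}

\begin{definition}
An $h$--invariant multicurve $\gamma$ is \emph{$h$--maximal} if no $h$--invariant multicurve avoids every component of $\gamma$.
\end{definition}

Equivalently, $h$ induces an irreducible mapping class on the complement of $\gamma$. Following~\cite{Bell}, we enlarge an invariant multicurve until it is maximal. Lemma~\ref{lem:avoid} lets us do so without changing the surface or the triangulation.

\begin{theorem}
\label{thm:maximal}
If $h \in \Mod(S)$ is reducible and has an encoding of length $k$, then some $h$--maximal multicurve $\gamma$ satisfies $\log \norm{\calT(\gamma)} \in O(k)$.
\end{theorem}

\begin{proof}
Begin with the multicurve $\gamma$ of Theorem~\ref{thm:invariant}, and suppose that it is not $h$--maximal. To the map $F$ of~\eqref{eq:F}, append the maps $G_\alpha$ for all components $\alpha$ of $\gamma$. The result is $L$--tame for
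\[ L = \max\bigl( 3^{k+1},\ 10 \zeta \norm{\calT(\gamma)} \bigr), \]
and by assumption it vanishes on some edge vector. Rounding and doubling, as in Theorem~\ref{thm:invariant}, gives an $h$--invariant multicurve $\beta$ that avoids every component of $\gamma$ and has $\norm{\calT(\beta)} \leq 2L^\zeta$.

Replace $\gamma$ with the disjoint union of $\gamma$ and $\beta$. This is $h$--invariant and contains more isotopy classes of curves, and the new value of $L$ is at most $30 \zeta L^\zeta$. A multicurve contains at most $\zeta$ isotopy classes, so we reach an $h$--maximal one within $\zeta$ steps. Since $\log L \in O(k)$ at the start, the same is true at the end.
\end{proof}

\subsection{The canonical curve system}

The curves that occur in every $h$--maximal multicurve, each taken once, form the \emph{canonical curve system} $\sigma(h)$ \cite{BLM}. It is empty when $h$ is irreducible, and we give the empty system the edge vector $0$.

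\begin{corollary}[{\cite{KM}}]
\label{cor:canonical}
For $h \in X^*$, the coordinates of the canonical curve system $\sigma(h)$ have $O(\ell(h))$ bits.
\end{corollary}

\begin{proof}
We may assume that $h$ is reducible. Apply Theorem~\ref{thm:maximal} to the encoding of Proposition~\ref{prop:encoding}. The resulting multicurve $\gamma$ contains $\sigma(h)$, so $\norm{\calT(\sigma(h))} \leq \norm{\calT(\gamma)}$.
\end{proof}

\end{document}
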